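\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bc}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainThmA}{Theorem~\ref{thm:main}}
\newtheorem*{MainThmB}{Theorem~\ref{thm:rational}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Closed manifolds with the Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

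\begin{document}

\begin{abstract}
We prove that a closed smooth manifold of dimension at most seven has a dense conjugacy class in its group of isotopically trivial homeomorphisms exactly when it is homeomorphic to an even-dimensional sphere. Below dimension six, smoothness is not needed. In arbitrary dimension, we show that a dense conjugacy class forces the manifold to be simply connected, with rational cohomology spanned by the Hirzebruch classes up to the middle degree.
\end{abstract}

\maketitle

\section{Introduction}

A dense conjugacy class allows one element of a topological group to imitate all of the others, and a group with such a class is said to have the \emph{Rokhlin property}.
Glasner--Weiss \cite{GW} established the property for the homeomorphism groups of the Cantor set and the Hilbert cube, and for the isotopically trivial homeomorphisms of an even-dimensional sphere.
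Dimension two is now well understood.
Lanier--Vlamis \cite{LV} and, independently, Hern\'andez Hern\'andez et al.\ \cite{HHMRSV} determined which mapping class groups have the property, and homeomorphism groups are treated in \cite{Vlamis,LV2}.
Among closed surfaces, the sphere is the only example \cite{LV2}.

We take up the question for closed manifolds of higher dimension.
Let \(M\) be a closed connected topological manifold of dimension \(n\geq1\), and let \(\Homeo_0(M)\) be the identity component of its homeomorphism group in the compact-open topology.
We say that \(M\) has the Rokhlin property when \(\Homeo_0(M)\) does.

\begin{MainThmA}
Let \(M\) be a closed connected manifold of dimension \(1\leq n\leq7\), smoothable if \(n\geq 6\).
Then \(M\) has the Rokhlin property if and only if it is homeomorphic to \(S^2\), \(S^4\), or \(S^6\).
\end{MainThmA}

Fixed point arguments rule out odd-dimensional smooth manifolds and manifolds that are not simply connected.
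They say nothing about \(\bc P^2\), \(S^2\times S^2\), or a K3 surface, and neither do the curve techniques used in dimension two.
To our knowledge, the question had not been decided for any simply connected closed manifold of nonzero Euler characteristic other than a sphere.

Our obstruction is available in every even dimension.
In the next statement, \(L_j(M)\in H^{4j}(M;\bq)\) is the \(j\)th Hirzebruch class.

\begin{MainThmB}
If a closed connected smooth \(n\)-manifold \(M\) has the Rokhlin property, then
\begin{enumerate}
\item \(n\) is even and \(M\) is simply connected,
\item in degrees at most \(n/2\), the vector space \(H^*(M;\bq)\) is spanned by the classes \(L_j(M)\), and
\item if \(n\) is not divisible by four, then \(M\) is a rational homology sphere.
\end{enumerate}
\end{MainThmB}

In particular, no Betti number of \(M\) exceeds one.
We do not obtain a full classification in even dimensions above six; see Remark~\ref{rem:open}.

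Both theorems come from exhibiting two incompatible open sets.
For every \(\ve>0\) there is an open set of homeomorphisms whose orbits all have diameter at most \(\ve\).
For the other open set, we drag a framed submanifold around \(M\) and back to where it started, so that it sweeps out a nonzero homology class.
In \(\bc P^2\), for instance, a circle can be dragged across a conic.
Theorem~\ref{thm:sweep} finds an open set near the resulting homeomorphism in which no element is conjugate to a homeomorphism with small orbits.
The proof expresses the class that was swept out as a twisted signature on a space of wandering orbits.
If that signature were nonzero, a compact manifold would contain infinitely many independent cycles.

\subsection*{Applications}

\textbf{Recognizing spheres.}
Combining Theorem~\ref{thm:rational} with the generalized Poincar\'e conjecture and \cite{GW} gives the following.

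\begin{Cor}
Let \(M\) be a closed connected smooth manifold with torsion-free homology.
Suppose that its dimension is not divisible by four, or that its rational Pontryagin classes vanish.
Then \(M\) has the Rokhlin property if and only if it is homeomorphic to an even-dimensional sphere.
\end{Cor}

\textbf{Symplectic and projective manifolds.}
A closed symplectic manifold has nonzero second Betti number, so Theorem~\ref{thm:rational} applies to it.

\begin{Cor}
The only closed connected symplectic manifold \(M\) of positive dimension for which \(\Homeo_0(M)\) has a dense conjugacy class is \(S^2\).
\end{Cor}

\textbf{The virtual Rokhlin property.}
Following \cite{LV2}, a group has the \emph{virtual Rokhlin property} if some open finite-index subgroup has the Rokhlin property.
Every open subgroup of \(\Homeo(M)\) contains \(\Homeo_0(M)\) as an open normal subgroup, so no other open subgroup can have a dense conjugacy class.
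Our restrictions on \(M\) therefore hold whenever \(\Homeo(M)\) has the virtual Rokhlin property.

\subsection*{Motivation}
In \cite{LV}, the main obstruction is a subsurface that cannot be displaced and that carries dynamics surviving perturbation.
A swept-out homology class plays that role here.

Several of our tools are borrowed.
Detecting a degree by a signature twisted with a flat bundle over a product of surfaces is the idea of Gromov's proof of the topological invariance of rational Pontryagin classes \cite{Gromov}.
Immersing the punctured product in Euclidean space imitates Kirby's torus trick \cite{Kirby}, and our treatment of torsion is modeled on the \(\bz/m\)-manifolds of \cite{MS}.
It is classical that twisted signatures vanish on mapping tori (compare \cite{Neumann}); Theorem~\ref{thm:packing} extends this principle to an approximate, non-compact setting.
Theorem~\ref{thm:sweep} resembles Newman's theorem \cite{Newman} that periodic homeomorphisms cannot have small orbits.
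Witt groups are also used against small orbits in the recent preprint \cite{OpenAI} on the Hilbert--Smith conjecture, which concerns compact groups; we use no result from it.

\subsection*{Outline}
Section~\ref{sec:prelim} constructs the open sets with small orbits, and Section~\ref{sec:fixed} gives the fixed point obstructions.
Sections~\ref{sec:signature} and~\ref{sec:packing} contain the signature argument, which is applied to dynamics in Section~\ref{sec:sweep}.
Section~\ref{sec:construct} produces the homology classes we need, and Section~\ref{sec:proof} proves the two theorems above.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Manifolds and their homeomorphism groups}
If a group has a dense conjugacy class, then any nonempty open set has a conjugate meeting any other.
This is the \emph{joint embedding property}, and it is what we will contradict.

The group \(\Homeo(M)\) is locally contractible \cite{EK}.
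We use two consequences of topological transversality \cite{KS,FQ}: a compact subset of a manifold has arbitrarily small neighborhoods that are compact codimension-zero submanifolds, and oriented topological bordism \(\Omega_*\) is a homology theory.
Compact manifolds are Euclidean neighborhood retracts and have the homotopy types of finite complexes.

Call \(M\) \emph{almost smooth} if we are given a smooth structure on a subset \(M^\circ\) that is either all of \(M\) or the complement of a point.
Every closed connected \(4\)-manifold admits such a structure \cite[Section~8.2]{FQ}.

\subsection{Small orbits}
Let \(D\subset M\) be compact, and let \(u=(u_1,\dots,u_q)\) be a continuous map from an open neighborhood of \(D\) to \(\br^q\).
We say that a homeomorphism \(h\) is \emph{confined by \(u\) on \(D\)} if \(h(D)\) lies in the domain of \(u\) and
\[
u_i(x)\leq 2l \ \Rightarrow\ u_i(hx)<2l,
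\qquad
u_i(x)\geq 2l+1\ \Rightarrow\ u_i(hx)>2l+1
\]
for all \(x\in D\), all \(i\), and all \(l\in\bz\).
By compactness this is an open condition on \(h\).
It implies that
\begin{equation}\label{eq:confined}
|u(h^jx)-u(x)|<2 \quad\text{whenever } x,hx,\dots,h^{j-1}x\in D.
\end{equation}

\begin{Lem}\label{lem:small}
If \(M\) is almost smooth and \(\ve>0\), then there is a nonempty open subset of \(\Homeo_0(M)\) in which every orbit of every element has diameter at most \(\ve\).
\end{Lem}

\begin{proof}
By approximating a large multiple of an embedding, choose \(u\co M\to\br^q\) that is smooth on \(M^\circ\), is constant near \(M\ssm M^\circ\), and satisfies \(\dist(x,x')\leq\ve\) whenever \(|u(x)-u(x')|<2\).
By Sard's theorem, after a generic translation of \(u\), the coordinates taking integer values at any given point have independent differentials there.
In particular, none does so near \(M\ssm M^\circ\).
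A partition of unity now gives a compactly supported vector field on \(M^\circ\) along which \(u_i\) has negative derivative where it is an even integer and positive derivative where it is an odd integer.
Its time-one map is confined by \(u\) on \(M\).
By \eqref{eq:confined}, the elements confined by \(u\) on \(M\) form the required open set.
\end{proof}

\subsection{Notational conventions}
The manifold \(M\) carries a fixed metric.
Other manifolds are topological unless called smooth, and need not be compact or connected.
Homology has integer coefficients unless indicated.
On \(\br^q\) we use the maximum norm.
A \emph{Moore space} \(S^j\cup_mD^{j+1}\) is formed by attaching a cell to \(S^j\) by a map of degree \(m\geq2\).

\section{Fixed points}
\label{sec:fixed}

The arguments in this section are elementary, and the second is well known for spheres (see \cite{Vlamis}).

\begin{Prop}\label{prop:fixed}
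Suppose that \(M\) has the Rokhlin property.
If \(n\geq2\), then \(M\) is simply connected.
If \(M\) is smooth, then \(n\) is even.
\end{Prop}

\begin{proof}
Call \(h\) \emph{split} if some lift of \(h\) to the universal cover has a fixed point and also moves a point lying over a fixed point of \(h\).
This property is invariant under conjugation.
If \(h\) is close to the identity, then it has a lift close to the identity.
That lift fixes every point lying over a fixed point of \(h\), and so no other lift has a fixed point.
Hence a neighborhood of the identity contains no split element.

Suppose that \(n\geq 2\) and that \(\gamma\in\pi_1(M)\) is nontrivial.
Push one point around \(\gamma\) by an isotopy fixing a second point, and compose with contractions supported near the two points.
We obtain \(f\in\Homeo_0(M)\), a lift \(\tilde f\), and closed balls \(B_0,B_1\) in the universal cover with \(\tilde f(B_0)\subset\interior B_0\) and \(\tilde f(B_1)\subset\interior\gamma B_1\).
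These inclusions persist under perturbation of \(f\).
By Brouwer's theorem, every homeomorphism near \(f\) is split, contradicting the joint embedding property.

If \(M\) is smooth and \(n\) is odd, then the short-time flow of a nowhere-zero vector field has no fixed point, and neither does any homeomorphism near it.
On the other hand, the homeomorphisms sending a given closed ball into its interior form a nonempty open set, and they all have fixed points.
\end{proof}

\section{The degree as a signature}
\label{sec:signature}

Fix \(d\geq3\).
In this section we construct a closed \(2d\)-manifold \(X\) such that the degree of a map to \(X\) can be read from a twisted intersection form.
A Fuchsian bundle would recover a nonzero multiple of the degree.
To handle torsion we need the degree itself, and so we work over a field with many orderings.

\subsection{A flat bundle on a surface}

\begin{Lem}\label{lem:bundle}
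There are a closed oriented surface \(\Sigma\) and a representation of \(\pi_1(\Sigma)\) in \(\SL_2(\bq[a^{\pm1},b^{\pm1}])\) whose specialization at nonzero real numbers \(a,b\) has Euler number \(\pm1\) if \(a,b<0\), and Euler number zero otherwise.
\end{Lem}

\begin{proof}
We use the Steinberg symbol.
Let \(e_+(u)\) and \(e_-(u)\) be the upper and lower elementary matrices, and set
\[
w(u)=e_+(u)e_-(-u^{-1})e_+(u),\qquad
\Delta(u)=w(u)w(1)^{-1}=\operatorname{diag}(u,u^{-1}).
\]
Since \(e_\pm(u)=[\Delta(2)^{\pm1},e_\pm(u/3)]\), the relation \(\Delta(a)\Delta(b)\Delta(ab)^{-1}=1\) writes the identity as a product of \(18\) commutators.
This defines the representation, with \(\Sigma\) of genus \(18\).

For real \(a,b\), the Euler number is the corresponding product of commutators in the universal cover of \(\SL_2(\br)\) \cite{Milnor}.
Those commutators are the lifts of the elementary matrices along their one-parameter subgroups.
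With tildes denoting the resulting lifts, the Euler number is therefore
\[
\widetilde\Delta(a)\widetilde\Delta(b)\widetilde\Delta(ab)^{-1}\in\pi_1(\SL_2(\br))\cong\bz .
\]
It is locally constant in \((a,b)\), and it is trivial when \(a=1\) or \(b=1\).
When \(a=b=-1\), the identity \(\widetilde w(-1)=\widetilde w(1)^{-1}\) shows that it equals \(\widetilde w(1)^{-4}\).
This is a generator, because \(\widetilde w(1)\) is a quarter turn.
\end{proof}

\subsection{The invariant}
Let \(X=\Sigma^d\) and \(F=\bq(a_1,\dots,a_{2d})\).
On the \(j\)th factor of \(X\), take the flat symplectic plane bundle of Lemma~\ref{lem:bundle} with \((a,b)=(a_{2j-1},a_{2j})\).
Let \(E\) be the tensor product of these bundles, with scalars extended to \(F(\sqrt{-1})\).
It carries a flat nondegenerate \((-1)^d\)-Hermitian form.

Each \(\epsilon\in\{\pm1\}^{2d}\) orders \(F\): the sign of a polynomial is that of its lexicographically leading term evaluated at \(\epsilon\).
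For a fixed nonzero element of \(F\), the sign is a character of \(\epsilon\) or the negative of one.
A possibly degenerate Hermitian form over \(F(\sqrt{-1})\) can be diagonalized with entries in \(F\), and it has a signature \(\sigma_\epsilon\) for each ordering.
By orthogonality of characters,
\begin{equation}\label{eq:I}
2^{-2d}\sum_{\epsilon}\epsilon_1\cdots\epsilon_{2d}\,\sigma_\epsilon
\end{equation}
is an integer.

Fix one of the infinitely many \(\omega\in\bq(\sqrt{-1})\) of modulus one.
Let \(W\) be a compact oriented \(2d\)-manifold, possibly with boundary, with a map \((\Psi,\tau)\co W\to X\times S^1\).
Let \(E_\omega\) be the tensor product of \(\Psi^*E\) with the pullback of the flat line bundle on \(S^1\) of holonomy \(\omega\).
The intersection form on \(H_d(W;E_\omega)\) is Hermitian, and we let \(I_\omega(W)\) be the integer \eqref{eq:I} associated with it.
The usual proofs of Novikov additivity and bordism invariance need only duality and linear algebra.
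Thus \(I_\omega\) is additive under gluing along boundary components, and it is a bordism invariant of closed manifolds over \(X\times S^1\).

Choose a point of \(\Sigma\), a point of \(S^1\), and smooth circles representing a basis of \(H_1(\Sigma)\).
A \emph{basic cycle} in \(X\times S^1\) is a product in which each factor is a chosen point, a chosen circle, or the entire factor.
The basic cycles are oriented manifolds forming a basis of \(H_*(X\times S^1)\).
The Atiyah--Hirzebruch spectral sequence therefore collapses, and they also form a basis of \(\Omega_*(X\times S^1)\) as a free \(\Omega_*\)-module.

\begin{Prop}\label{prop:I}
After possibly changing the sign in its definition, \(I_\omega\) has the following properties.
\begin{enumerate}
\item If \(\Psi\) is constant, then \(I_\omega(W)=0\).
\item If \(W=A\times V\) is mapped by projection to a basic cycle \(A\neq X\times\mathrm{pt}\), then \(I_\omega(W)=0\). Here \(V\) may have boundary.
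\item If \(W\) is closed, then \(I_\omega(W)=\deg\Psi\).
\end{enumerate}
\end{Prop}

\begin{proof}
If one of the plane bundles is constant on \(W\), then splitting it into two lines splits \(H_d(W;E_\omega)\) into two isotropic subspaces.
If \(A\) has a circle factor, then the K\"unneth formula gives such a splitting, according to the degree in that factor.
In either case all signatures vanish, which proves (1) and (2).

By bordism invariance and (2), it is enough to check (3) for \(W=X\).
By Meyer's theorem \cite{Meyer}, the signature of a closed surface with coefficients in a flat \(\SL_2(\br)\)-bundle is, up to sign, four times the Euler number.
The signs of finitely many elements of \(\bq(a,b)\) in one of our orderings are realized by algebraically independent real numbers of the prescribed signs with \(|a|\gg|b|\gg1\).
Lemma~\ref{lem:bundle} and the K\"unneth formula then give \(\sigma_\epsilon(X)=\pm4^d\) for \(\epsilon=(-1,\dots,-1)\), and \(\sigma_\epsilon(X)=0\) otherwise.
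Hence \(I_\omega(X)=\pm1\), and we choose the sign that makes it \(1\).
\end{proof}

\section{Packing an infinite cyclic cover}
\label{sec:packing}

Throughout this section, \(Y\) is either \(S^{2d}\) or a Moore space \(S^{2d}\cup_mD^{2d+1}\), with a metric and a base point \(\infty\in S^{2d}\).
Let \(Q\) be an oriented \(2d\)-manifold without boundary, and let \(\Phi\co Q\to Y\) equal \(\infty\) outside a compact set.
It determines a class \(\Phi_*[Q]\in H_{2d}(Y)\).
A map \(\tau\co Q\to\br/\bz\) determines the infinite cyclic cover
\[
\widetilde Q=\{(q,t)\in Q\times\br : \tau(q)+t=0\},
\]
and we write \(\widetilde Q_+\) for the part where \(t>0\).

\begin{Def}
A \emph{\(\delta\)-packing} of \(\Phi\) consists of a map \(\tau\co Q\to\br/\bz\), an oriented \(2d\)-manifold \(P\) without boundary, a map \(\Phi_P\co P\to Y\), and an orientation-preserving open embedding \(J\co\widetilde Q_+\to P\) with relatively compact image, such that
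\[
\dist\bigl(\Phi_P(J(q,t)),\Phi(q)\bigr)<\delta\quad\text{for all }(q,t)\in\widetilde Q_+.
\]
\end{Def}

\begin{Thm}\label{thm:packing}
There is \(\delta>0\), depending only on \(Y\), such that \(\Phi_*[Q]=0\) whenever \(\Phi\) has a \(\delta\)-packing.
\end{Thm}

As \(Y\) is simply connected, it has no interesting flat bundles.
We use instead spaces that are locally homeomorphic to it.

\subsection{Wandering cycles}
Let \(K\) be a separable locally compact metric space with a local homeomorphism \(j\co K\to Y\ssm\{\infty\}\) and a map \(\Psi\co K\to X\).
Set
\[
\widehat Q=\{(q,x)\in Q\times K:\Phi(q)=j(x)\}.
\]
The projection \(\widehat Q\to Q\) is a local homeomorphism, so \(\widehat Q\) is an oriented manifold.
The projection \(\widehat Q\to K\) is proper.
We regard \(\Psi\) and \(\tau\) as maps on \(\widehat Q\).

\begin{Lem}\label{lem:vanish}
For every compact \(K_0\subset K\) there is \(\delta>0\) with the following property.
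If \(\Phi\) has a \(\delta\)-packing and \(W\subset\widehat Q\) is a compact codimension-zero submanifold lying over \(K_0\), then \(I_\omega(W)=0\) for all but finitely many \(\omega\).
\end{Lem}

\begin{proof}
Choose \(\ve>0\) so small that the closed \(2\ve\)-neighborhood of \(K_0\) is compact and, for \(x\in K_0\), the map \(j\) is injective on the ball \(B(x,2\ve)\) and \(\Psi(B(x,\ve))\) has diameter less than the injectivity radius of \(X\).
By compactness there is \(\delta>0\) such that \(j(B(x,\ve))\supset B(j(x),\delta)\) for all \(x\in K_0\).
For \(y\in B(j(x),\delta)\), let \(\nu(x,y)\) be the unique point of \(B(x,\ve)\) over \(y\).
This is continuous in \((x,y)\).

Form \(\widehat P\subset P\times K\) from \(\Phi_P\) in the same way as \(\widehat Q\).
Let \(\widetilde W\) be the infinite cyclic cover of \(W\) given by \(\tau\), with deck transformation \(S\co t\mapsto t+1\).
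Define
\[
\widehat J\co\widetilde W_+\to\widehat P,\qquad
\widehat J(q,x,t)=\bigl(J(q,t),\,\nu(x,\Phi_P(J(q,t)))\bigr).
\]
If \((q,x,t)\) and \((q',x',t')\) have the same image, then \((q,t)=(q',t')\), so \(j(x)=j(x')\).
Also \(\dist(x,x')<2\ve\), and hence \(x=x'\).
Thus \(\widehat J\) is an orientation-preserving open embedding on the interior of \(\widetilde W_+\), and its image is relatively compact.
The geodesic homotopy from \(\Psi\circ\widehat J\) to \(\Psi\) identifies the two pullbacks of \(E\).
Therefore \(\widehat J\) preserves intersection numbers with coefficients in \(E\).

We claim that the intersection form on \(H_d(\widetilde W;E)\) is zero.
Suppose that \(c\cdot c'\neq0\), where \(c\) and \(c'\) are cycles in the interior of \(\widetilde W\).
For large \(l\), the translates of the union of their supports by \(S^{l},S^{2l},\dots\) are disjoint and lie in \(\widetilde W_+\).
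The classes \(\widehat J_*S^{il}c\) and \(\widehat J_*S^{i'l}c'\) then intersect nontrivially exactly when \(i=i'\).
So the classes \(\widehat J_*S^{il}c\), for \(i\geq 1\), are linearly independent in \(H_d(\widehat P;E)\).
This is impossible, since they are all carried by one compact submanifold of \(\widehat P\).

Finally, \(H_{d-1}(\widetilde W;E)\) is a finitely generated module over the principal ideal domain \(F(\sqrt{-1})[S^{\pm1}]\).
Hence \(S-\omega\) is injective on it for all but finitely many \(\omega\).
For such \(\omega\), the exact sequence
\[
H_d(\widetilde W;E)\longrightarrow H_d(W;E_\omega)\longrightarrow H_{d-1}(\widetilde W;E)\xrightarrow{\ S-\omega\ }H_{d-1}(\widetilde W;E)
\]
shows that the first map is onto.
The intersection number of the images of \(c\) and \(c'\) is a linear combination of the numbers \(c\cdot S^ic'\), all of which vanish.
\end{proof}

\subsection{Spheres}
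Fix \(x_0\in X\) and a smooth closed ball centered at \(x_0\), and let \(X_1\) be the closure of its complement.
Let \(e\co X\to X\) be a degree-one map that collapses the ball to \(x_0\) and sends its complement homeomorphically onto \(X^\circ=X\ssm\{x_0\}\).
Since \(X\) is stably parallelizable, \(X^\circ\) is parallelizable.
By Hirsch's theorem \cite{Hirsch}, every trivialization of \(TX^\circ\) is homotopic to the differential of an immersion \(\iota\co X^\circ\to\br^{2d}\).

\begin{proof}[Proof of Theorem~\ref{thm:packing} for \(Y=S^{2d}\)]
Identify \(Y\ssm\{\infty\}\) with \(\br^{2d}\).
Apply Lemma~\ref{lem:vanish} with \(K=X^\circ\), \(j=\iota\), \(\Psi=e\), and \(K_0\) a compact neighborhood of \(X_1\).
Choose \(W\) over \(K_0\) containing the preimage of \(X_1\) in its interior, so that \(\Psi(\partial W)\subset\{x_0\}\).
Let \(Z\) be the double of \(W\), mapped to \(X\times S^1\) by \((\Psi,\tau)\) on one half and by \((x_0,\tau)\) on the other.
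Over a small open subset of \(X_1\), the map \(\widehat Q\to X^\circ\) is a copy of \(\Phi\).
So \(Z\to X\) has degree \(\pm\deg\Phi\).
By Proposition~\ref{prop:I}, this degree is \(I_\omega(Z)=I_\omega(W)\), which is zero for suitable \(\omega\).
\end{proof}

\subsection{Moore spaces}
This case is needed only for the torsion of \(6\)-manifolds.

\begin{proof}[Proof of Theorem~\ref{thm:packing} for \(Y=S^{2d}\cup_mD^{2d+1}\)]
\textbf{Step 1: an immersion.}
Let \(X'=(X\times\br)\ssm(\{x_0\}\times[0,\infty))\), and let \(s\) denote the \(\br\)-coordinate.
A stable framing of \(X\) trivializes \(T(X\times\br)\).
As \(X^\circ\) is homotopy equivalent to a complex of dimension less than \(2d\), this trivialization is homotopic over \(X^\circ\) to \(d\iota\oplus1\) for some immersion \(\iota\).
Insert the homotopy over \(X^\circ\times[\frac12,1]\) to get a trivialization of \(TX'\) that equals \(d\iota\oplus1\) for \(s\geq1\).
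The complement of the closed set \(X^\circ\times[2,\infty)\) in \(X'\) is connected and contains a proper ray.
The relative \(h\)-principle for open manifolds \cite[Section~7.2]{EM} therefore gives an immersion \(\iota'\co X'\to\br^{2d}\times\br\) with \(\iota'(x,s)=(\iota(x),s)\) for \(s\geq2\).

Let \(X_2\) be a relatively compact open neighborhood of \(X_1\) in \(X^\circ\), and put
\[
K'=\bigl(X\times(-3,-1)\bigr)\cup\bigl(X_2\times(-3,s_1]\bigr).
\]
The part of \(K'\) with \(s\leq2\) has bounded image.
So for large \(s_1\), the map \(\iota'\) is a local homeomorphism from \(K'\) to the half-space \(\mathbb H=\br^{2d}\times(-\infty,s_1]\).

\textbf{Step 2: the space \(K\).}
The theorem is unaffected by a based homotopy equivalence of \(Y\).
We may thus assume that some open ball \(O\subset S^{2d}\ssm\{\infty\}\) has as its preimage under the attaching map \(m\) disjoint balls, each mapped onto \(O\) by an orientation-preserving diffeomorphism.
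Choose open embeddings \(g_1,\dots,g_m\co\mathbb H\to D^{2d+1}\) that take \(\partial\mathbb H\) onto these balls and induce the same map \(\partial\mathbb H\to O\).
By the disk theorem, we can modify them in the interior so that they all agree on \(\iota'(X\times[-3,-1])\).

Let \(K\) consist of \(m\) copies of \(K'\) glued along \(X_2\times\{s_1\}\).
On the \(i\)th copy, put \(j=g_i\circ\iota'\) and \(\Psi(x,s)=e(x)\).
Then \(j\co K\to Y\ssm\{\infty\}\) is a local homeomorphism.
Let \(K_1\) be the union of the \(m\) copies of
\[
\bigl(X\times[-2,-\tfrac32]\bigr)\cup\bigl(X_1\times[-2,s_1]\bigr),
\]
and let \(K_0\) be a compact neighborhood of \(K_1\).
We take \(\delta\) to be half the constant given by Lemma~\ref{lem:vanish}.

\textbf{Step 3: the manifold \(W\).}
Choose \(x_*\in X^\circ\) outside the projection of every basic cycle that does not project onto \(X\).
Let \(x_1=e^{-1}(x_*)\) and \(y_0=j(x_1,-2)\); the latter is the same for all \(m\) copies.
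It lies in the open cell of \(Y\), whose dimension exceeds that of \(Q\).
After a perturbation of size less than \(\delta\), the map \(\Phi\) misses \(y_0\), and hence a neighborhood of \(y_0\).

Choose \(W\subset\widehat Q\) containing the preimage of \(K_1\) in its interior and lying over a very small neighborhood of \(K_1\).
The parts of \(\widehat Q\) over the \(m\) copies of \(X\times(-3,-1)\) are identical, as are the maps \(\Psi\) and \(\tau\) on them.
We may therefore choose \(W\) to be the same in all \(m\) copies where \(s\leq-\frac32\).
Then
\[
\partial W=mB\sqcup\partial_0W,
\]
where \(mB\) denotes \(m\) copies of a closed manifold \(B\) over \(X\times S^1\), lying just below the level \(s=-2\), and where \(\Psi(\partial_0W)\subset\{x_0\}\).
Because \(\Phi\) misses a neighborhood of \(y_0\), the set \(\Psi(B)\) misses \(x_*\).
So \(\Psi|_W\) has a well-defined degree \(\kappa\) over \(x_*\).

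We claim that \(\Phi_*[Q]=\pm\kappa[S^{2d}]\).
Let \(\Gamma\subset K\) be the tree formed by the copies of \(\{x_1\}\times[-2,s_1]\), and delete \(j^{-1}(y_0)\) from \(K\).
What remains of \(\Gamma\) is open and closed in what remains of \(\Psi^{-1}(x_*)\), and it maps properly to \(Y\ssm\{y_0\}\).
Pull back a generator of \(H^{2d}(X,X\ssm\{x_*\})\), localize it along \(\Gamma\), and sum over the sheets of \(j\).
This gives a class in \(H^{2d}(Y\ssm\{y_0\})\) whose value on \(\Phi_*[Q]\) is \(\kappa\).
Its value on \([S^{2d}]\) is, in the same way, the degree of \(\Psi\) on \(X_2\times\{s_1\}\) over \(x_*\), which is \(\pm1\).
The claim follows, since \(Y\ssm\{y_0\}\) deformation retracts to \(S^{2d}\).

\textbf{Step 4: closing up.}
Glue \(W\) along \(\partial_0W\) to an oppositely oriented copy of itself mapped by \((x_0,\tau)\).
The boundary of the result is \(m\) copies of a closed manifold \(B'\), so \(m[B']=0\) in \(\Omega_{2d-1}(X\times S^1)\).
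Write \([B']=\sum_A[A\times V_A]\), where \(A\) runs over basic cycles of dimension less than \(2d\), and let \(R\) be a bordism realizing this equality.
By freeness, each \(mV_A\) bounds an oriented manifold \(V'_A\).
Attaching \(m\) copies of \(R\), and then the manifolds \(A\times V'_A\), produces a closed oriented manifold \(Z\) over \(X\times S^1\).

By additivity, Proposition~\ref{prop:I}, and Lemma~\ref{lem:vanish}, for suitable \(\omega\) the degree of \(Z\to X\) is
\[
I_\omega(Z)=I_\omega(W)+mI_\omega(R)=mI_\omega(R).
\]
On the other hand, \(x_*\) is missed by the second copy of \(W\), by \(\partial R\), and by each \(A\times V'_A\).
Computed over \(x_*\), the degree is therefore \(\kappa\) plus a multiple of \(m\).
Hence \(m\) divides \(\kappa\), and \(\Phi_*[Q]=0\) in \(H_{2d}(Y)=\bz/m\).
\end{proof}

\section{Swept-out classes}
\label{sec:sweep}

In this section \(M\) is oriented and almost smooth, and \(\alpha\in H_k(M)\) with \(0<k<n\).

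\begin{Def}
The class \(\alpha\) is \emph{swept out} if \(\alpha\times[\mathrm{pt}]\in H_k(M\times S^1)\) is represented by a closed oriented smooth submanifold \(T\subset M^\circ\times S^1\) that has trivial normal bundle and projects submersively to \(S^1\).
\end{Def}

\begin{Def}
The class \(\alpha\) is \emph{visible} if there are an oriented vector bundle \(\xi\) over \(M\), of some rank \(r\), and a based map \(b\) from its Thom space \(M^\xi\) to \(S^{k+r}\) or to a Moore space \(S^{k+r}\cup_mD^{k+r+1}\), such that \(b_*(\alpha^\xi)\neq0\).
Here \(\alpha^\xi\in H_{k+r}(M^\xi)\) corresponds to \(\alpha\) under the Thom isomorphism.
\end{Def}

By suspending, we may always take \(r\) to be even and positive.
We will see in Lemma~\ref{lem:visible} that every class of infinite order is visible.

\begin{Thm}\label{thm:sweep}
Suppose that \(n\geq4\) is even and that some visible class is swept out.
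Then there are \(\ve>0\) and a nonempty open set \(U\subset\Homeo_0(M)\) such that \(\vp h\vp^{-1}\) has an orbit of diameter greater than \(\ve\) for all \(h\in U\) and \(\vp\in\Homeo_0(M)\).
In particular, \(M\) does not have the Rokhlin property.
\end{Thm}

\begin{proof}
The last sentence follows from the rest by Lemma~\ref{lem:small}.
Let \(\alpha\), \(T\), \(\xi\), and \(b\) be as in the definitions, and put \(\ell=n-k\) and \(2d=n+r\).
Let \(Y\) be the \(\ell\)-fold suspension of the target of \(b\), and let \(\delta\) be given by Theorem~\ref{thm:packing}.
Realize \(\xi\) as a subbundle of a trivial Euclidean bundle.
Collapsing the points \((y,v)\in\br^\ell\times\xi\) with \(|y|\geq4\) or \(\|v\|\geq1\), and then applying the suspension of \(b\), defines a uniformly continuous map
\[
G\co\br^\ell\times\xi\to Y.
\]

\textbf{Step 1: the open set.}
Let \(C\) be the fiber of \(T\) over \(0\in S^1=\br/\bz\).
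Apply isotopy extension to a fiberwise framed tubular neighborhood of \(T\).
We obtain an open subset \(C\times\br^{\ell+1}\) of \(M^\circ\) and an isotopy \(f_t\) of \(M\), starting at the identity, such that \(f_t(C\times\{0\})\) is the fiber of \(T\) over \(t\) and \(f=f_1\) satisfies
\[
f(c,p)=(\theta(c),p)\quad\text{for }|p|\leq10.
\]
Here \(\theta\) is the monodromy of \(T\).
We write \(p=(y,\lambda)\) for the projection of \(C\times\br^{\ell+1}\) to \(\br^\ell\times\br\).

Consider the homeomorphisms \(g\) such that
\begin{equation}\label{eq:near}
g^{\pm1}(x)\in C\times\br^{\ell+1}\quad\text{and}\quad|p(g^{\pm1}x)-p(x)|<1\qquad\text{whenever }|p(x)|\leq9 .
\end{equation}
They form an open set, and by local contractibility the path component \(U_0\) of \(f\) in this set is open.
For \(0<\eta<\frac12\), let \(U\) consist of the elements of \(U_0\) that are confined by \(p/\eta\) on \(\{|p|\leq9\}\).
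The set \(U\) is open.
It contains \(f\circ\gamma\), where \(\gamma\) is a short-time flow of a compactly supported vector field equal to \(-\sum_i\cos(\pi p_i/\eta)\,\partial/\partial p_i\) on \(\{|p|\leq10\}\).

Suppose that \(h\in U\), that \(\vp\in\Homeo_0(M)\), and that all orbits of \(\vp h\vp^{-1}\) have diameter at most \(\ve\).
We will reach a contradiction once \(\eta\) and \(\ve\) are smaller than bounds that do not depend on \(h\) or \(\vp\).

\textbf{Step 2: a class in the mapping torus.}
For \(g\in U_0\), let \(M_g\) be the quotient of \(M\times[0,1]\) by \((x,1)\sim(gx,0)\), and identify \(M\) with the fiber \(t=0\).
For \(|p(x)|\leq8\), put
\[
\bar p[x,t]=(1-t)p(x)+tp(gx),\qquad \bar p=(\bar y,\bar\lambda).
\]
By \eqref{eq:near}, the set \(Z_g=\{|\bar p|<5\}\) is open in \(M_g\), and \(\bar p\co Z_g\to(-5,5)^{\ell+1}\) is proper.
So \(\bar p\) defines a collapse map \(M_g\to S^{\ell+1}\).
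Let \(\zeta_g\in H_k(M_g)\) be Poincar\'e dual to the pullback of a generator.

The homeomorphism \(M_f\to M\times S^1\) given by \([x,t]\mapsto(f_t(x),t)\) takes \(\bar p^{-1}(0)\) to \(T\), and it takes the collapse map to a Pontryagin--Thom map for \(T\).
Thus \(\zeta_f\) is the image of \(\pm\alpha\) under the inclusion of the fiber.
Along a path in \(U_0\), the mapping tori form a bundle and the collapse maps vary continuously.
Hence \(\zeta_h\) is also the image of \(\pm\alpha\).

\textbf{Step 3: a cross-section.}
Let \(\psi_t\) be the suspension flow on \(M_h\), and let \(\tau\co M_h\to\br/\bz\) be the projection.
A point \(z=[x,s]\) of \(Z_h\) has \(|p(x)|<6\).
By \eqref{eq:confined} and induction, \(|p(h^jx)-p(x)|<2\eta\) for all \(j\geq0\).
Therefore
\begin{equation}\label{eq:stay}
|\bar p(\psi_tz)-\bar p(z)|<4\eta\quad\text{for all }t\geq0 .
\end{equation}
Confinement also gives \(\lambda(h^{j+1}x)<0\) whenever \(\lambda(h^jx)\leq0\).
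Since \(\bar\lambda\) interpolates linearly between these values,
\begin{equation}\label{eq:cross}
\bar\lambda(z)\leq0\quad\Longrightarrow\quad\bar\lambda(\psi_tz)<0\text{ for all }t>0 .
\end{equation}

Let \(Q_0=\{z\in Z_h:\bar\lambda(z)=0\}\).
By \eqref{eq:cross}, each short flow line near a point of \(Q_0\) passes from \(\bar\lambda>0\) to \(\bar\lambda<0\) and meets \(Q_0\) exactly once.
In a flow box, \(Q_0\) is therefore the graph of a continuous function on an open subset of \(M\).
So \(Q_0\) is a topological \(n\)-manifold, locally bicollared by the flow, and we orient it so that flowing to \(M\) preserves orientation.
The map \(\bar y\co Q_0\to(-5,5)^\ell\) is proper.
Let \(\zeta\in H_k(Q_0)\) be dual to the pullback of a generator of \(H^\ell_c((-5,5)^\ell)\).
As \(\bar\lambda\) changes sign across \(Q_0\), the image of \(\zeta\) in \(H_k(M_h)\) is \(\pm\zeta_h\).

Again by \eqref{eq:cross}, no orbit meets \(Q_0\) twice.
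Hence \((z,t)\mapsto\psi_tz\) is an orientation-preserving open embedding of \((\widetilde Q_0)_+\) into \(M\).
By \eqref{eq:stay}, its image lies in \(\{|p|\leq7\}\).

\textbf{Step 4: a packing.}
Embed \(M\) in a Euclidean space and fix a neighborhood retraction.
For small \(\ve\), retracting \((1-t)\vp(x)+t\vp(hx)\) defines a map \(\mu\co M_h\to M\) that equals \(\vp\) on the fiber.
The points \(\vp(h^jx)\) form an orbit of \(\vp h\vp^{-1}\).
So the diameter of the \(\mu\)-image of a flow line tends to zero with \(\ve\), uniformly in \(h\) and \(\vp\).
Since \(\vp\) is homotopic to the identity, Steps~2 and~3 give \(\mu_*\zeta=\pm\alpha\).

Define
\begin{align*}
Q&=\{(z,v): z\in Q_0,\ v\in\xi_{\mu(z)},\ \|v\|<2\}, & \Phi(z,v)&=G(\bar y(z),v),\\
P&=\{(x,v): x\in C\times\br^{\ell+1},\ v\in\xi_{\vp(x)}\}, & \Phi_P(x,v)&=G(y(x),v).
\end{align*}
The map \(\Phi\) equals \(\infty\) outside a compact set.
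By naturality of the Thom isomorphism, \(\Phi_*[Q]\) is, up to sign, the suspension of \(b_*((\mu_*\zeta)^\xi)\).
It is therefore nonzero.

Define \(J\co\widetilde Q_+\to P\) by \(J((z,v),t)=(\psi_tz,v')\), where \(v'\) is the orthogonal projection of \(v\) to \(\xi_{\mu(\psi_tz)}\).
For small \(\ve\), this projection is an orientation-preserving isomorphism between fibers, and \(v'\) is uniformly close to \(v\).
So \(J\) is an orientation-preserving open embedding with relatively compact image.
By \eqref{eq:stay} and the uniform continuity of \(G\), it is a \(\delta\)-packing of \(\Phi\) when \(\eta\) and \(\ve\) are small.
This contradicts Theorem~\ref{thm:packing}.
\end{proof}

\section{Finding visible and swept-out classes}
\label{sec:construct}

\subsection{Visible classes}
We first recall a standard fact from rational homotopy theory.

\begin{Lem}\label{lem:sphere}
Let \(c\) be a rational cohomology class of degree \(j\geq2\) on a finite complex.
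If \(c^2=0\), then a nonzero multiple of \(c\) is the pullback of a generator under a map to \(S^j\).
\end{Lem}

\begin{proof}
The rationalization of \(S^j\) is \(K(\bq,j)\) for odd \(j\), and it is the homotopy fiber of the cup square \(K(\bq,j)\to K(\bq,2j)\) for even \(j\).
So \(c\) is induced by a map to it.
The rationalization is also a telescope of self-maps of \(S^j\), and a map from a finite complex lands in a finite stage.
\end{proof}

\begin{Lem}\label{lem:visible}
Every class of infinite order is visible.
If \(M\) is a smooth simply connected rational homology \(6\)-sphere with \(H_2(M)\neq0\), then some class in \(H_3(M)\) is visible.
\end{Lem}

\begin{proof}
If \(\xi\) is trivial of rank two, then \(M^\xi\) is a suspension and its cup squares vanish.
The first statement now follows from Lemma~\ref{lem:sphere}.

For the second, an element of prime order \(m\) in \(\pi_2(M)=H_2(M)\) gives a map \(g\co S^2\cup_mD^3\to M\) that is injective on \(H_2\).
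Applying \(\operatorname{Ext}(-,\bz)\) shows that
\[
g^*\co H^3(M)\to H^3(S^2\cup_mD^3)=\bz/m
\]
is onto.
Let \(\xi\) be the normal bundle of \(M\) in \(\br^{6+r}\), with \(r\) large.
By Atiyah duality, \(M^\xi\) is Spanier--Whitehead \((6+r)\)-dual to \(M_+\).
Regard \(g\) as a stable map to \(M_+\).
Its dual is a map \(b\co M^\xi\to S^{3+r}\cup_mD^{4+r}\), and on \(H_{3+r}\) this map induces \(g^*\), which is nonzero.
\end{proof}

\subsection{Open books}
For us, an \emph{open book} is a closed connected oriented smooth manifold \(N\) admitting a smooth map \(\rho\co N\to\bc\) such that \(0\) is a regular value and \(\rho/|\rho|\) is a submersion where \(\rho\neq0\).
An open book decomposition in the usual sense provides such a map.
The sphere \(S^k\subset\bc\times\br^{k-1}\), with \(k\geq 2\), is an example.

\begin{Thm}[Winkelnkemper \cite{Winkelnkemper}, Quinn \cite{Quinn}]\label{thm:book}
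A closed simply connected smooth manifold of dimension \(k\geq6\) has an open book decomposition if \(k\) is not divisible by four or if its signature is zero.
\end{Thm}

\begin{Lem}\label{lem:book}
Let \(M\) be oriented and almost smooth, let \(N\) be an open book of dimension \(0<k<n\), and let \(g\co N\to M^\circ\) be a map.
Then \(g_*[N]\) is swept out in each of the following cases:
\begin{enumerate}
\item \(g\) is a smooth embedding with trivial normal bundle;
\item \(2k\leq n\) and \(g^*TM^\circ\) is stably isomorphic to \(TN\).
\end{enumerate}
\end{Lem}

\begin{proof}
We join a rotating page to a stationary one.
Let \(\chi\co\br\to[0,\infty)\) be smooth and unbounded, vanishing on \((-\infty,0]\) and with positive derivative on \((0,\infty)\).
Viewing \(S^1\) as the unit circle in \(\bc\), put
\[
T=\{(x,u,z)\in N\times\br\times S^1:\rho(x)-\chi(u)z-\chi(-u)=0\}.
\]
For each fixed \(z\), zero is a regular value of the defining function.
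At \(u=0\) this holds because \(0\) is a regular value of \(\rho\).
At \(u\neq0\), varying \(u\) gives the radial direction and varying \(x\) changes the argument.
So \(T\) is a closed submanifold with trivial normal bundle that projects submersively to \(S^1\).

The projection \(T\to N\) is a diffeomorphism over the set where \(\rho\notin[0,\infty)\), so we can orient \(T\) to give it degree one.
The fiber of \(T\) over \(z=1\) is null-homologous in \(N\times\br\): if we subtract a growing positive constant from its defining function, the zero set stays in a compact set and eventually disappears.
Hence \([T]=[N]\times[\mathrm{pt}]\).
In case (1), \(g\) extends to an embedding of \(N\times\br\) with trivial normal bundle, and we are done.

In case (2), perturb the composite \(T\to N\to M^\circ\) to be generic.
Since \(2(k-1)+1<n\), it is then an embedding on every fiber of \(T\to S^1\), and so it embeds \(T\) in \(M^\circ\times S^1\).
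The normal bundle is stably trivial and has rank \(n+1-k>k\), so it is trivial.
\end{proof}

Write \(L=\sum_jL_j\) for the total Hirzebruch class.

\begin{Lem}\label{lem:framed}
Let \(M'\) be a closed simply connected smooth manifold, and let \(\alpha\in H_k(M';\bq)\) be nonzero, with \(6\leq k\leq\dim M'-3\).
Suppose that \(\langle L(M'),\alpha\rangle=0\) and that the Poincar\'e dual of \(\alpha\) has square zero.
Then a nonzero multiple of \(\alpha\) is represented by an embedded open book with trivial normal bundle.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:sphere}, a nonzero multiple of \(\alpha\) is represented by a regular fiber \(N\) of a map to a sphere.
This fiber is a framed submanifold.
As its codimension is at least three, its complement is simply connected.
Ambient framed surgery on pairs of points and on circles therefore makes \(N\) connected and simply connected without changing its class.
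By the signature theorem, its signature is \(\langle L(M'),[N]\rangle=0\).
Now apply Theorem~\ref{thm:book}.
\end{proof}

\section{Manifolds with the Rokhlin property: the proofs of the main theorems}
\label{sec:proof}

\begin{Thm}\label{thm:rational}
If a closed connected smooth \(n\)-manifold \(M\) has the Rokhlin property, then
\begin{enumerate}
\item \(n\) is even and \(M\) is simply connected,
\item in degrees at most \(n/2\), the vector space \(H^*(M;\bq)\) is spanned by the classes \(L_j(M)\), and
\item if \(n\) is not divisible by four, then \(M\) is a rational homology sphere.
\end{enumerate}
\end{Thm}

\begin{proof}
Statement (1) is Proposition~\ref{prop:fixed}, and it settles the case \(n=2\).
Let \(n\geq4\).
By Theorem~\ref{thm:sweep} and Lemma~\ref{lem:visible}, no class of infinite order is swept out.

For (2), we show by induction on \(k\), for \(2\leq k\leq n/2\), that no nonzero \(\alpha\in H_k(M;\bq)\) satisfies \(\langle L(M),\alpha\rangle=0\).
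Suppose that one does.
If \(k\leq5\), then a nonzero multiple of \(\alpha\) is represented by a map \(g\co S^k\to M\).
This is the Hurewicz theorem for \(k\leq3\).
For \(k=4,5\) it is the rational Hurewicz theorem, since \(M\) is then rationally \(3\)-connected by induction.
The class of \(g^*TM\) in \(\pi_k(BSO)\) has finite order: the group is finite unless \(k=4\), and then \(\langle p_1(M),\alpha\rangle=3\langle L_1(M),\alpha\rangle=0\).
So Lemma~\ref{lem:book}(2) applies to a multiple of \(g\).

If \(k\geq6\), apply Lemma~\ref{lem:framed} to \(\alpha\times[\mathrm{pt}]\) in \(M\times S^2\), whose dual has square zero.
The projection to \(M\) of the resulting open book satisfies Lemma~\ref{lem:book}(2).
In both cases a class of infinite order is swept out, a contradiction.

For (3), let \(n\equiv2\pmod4\) and suppose that \(M\) is not a rational homology sphere.
By duality there is a largest \(j\) with \(0<j\leq n/2\) and \(H^j(M;\bq)\neq0\).
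By (2), \(j\) is divisible by four, so \(2j<n\).
We claim that \(H^{2j}(M;\bq)=0\).
If \(2j\leq n/2\), this follows from the choice of \(j\).
Otherwise it follows from duality and (2), because \(n-2j\) is not divisible by four.
Thus a nonzero class in \(H_{n-j}(M;\bq)\) has a dual of square zero.
It pairs trivially with \(L(M)\) because \(n-j\equiv2\pmod4\), and \(6\leq n-j\leq n-4\).
By Lemma~\ref{lem:framed} and Lemma~\ref{lem:book}(1), a nonzero multiple of it is swept out, which is again a contradiction.
\end{proof}

\begin{Thm}\label{thm:main}
Let \(M\) be a closed connected manifold of dimension \(1\leq n\leq7\), smoothable if \(n\geq 6\).
Then \(M\) has the Rokhlin property if and only if it is homeomorphic to \(S^2\), \(S^4\), or \(S^6\).
\end{Thm}

\begin{proof}
The three spheres have the property by \cite{GW}.
Conversely, suppose that \(M\) has it.
Manifolds of dimension at most three are smoothable.
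So is a simply connected closed \(5\)-manifold, as its Kirby--Siebenmann class lies in \(H^4(M;\bz/2)=0\).
By Proposition~\ref{prop:fixed}, \(M\) is therefore simply connected and \(n\in\{2,4,6\}\).
If \(n=2\), we are done.

Let \(n=4\).
The group \(H_2(M)\cong\pi_2(M^\circ)\) is free abelian.
As \(\pi_2(BSO)=\bz/2\), Lemma~\ref{lem:book}(2) shows that twice any of its elements is swept out.
Theorem~\ref{thm:sweep} and Lemma~\ref{lem:visible} force \(H_2(M)=0\).
So \(M\) is a homotopy sphere, and it is homeomorphic to \(S^4\) by Freedman's theorem \cite{FQ}.

Let \(n=6\).
By Theorem~\ref{thm:rational}, \(M\) is a rational homology sphere.
The Hurewicz map \(\pi_3(M)\to H_3(M)\) is onto and \(\pi_3(BSO)=0\), so every class in \(H_3(M)\) is swept out by Lemma~\ref{lem:book}(2).
By Theorem~\ref{thm:sweep}, none of them is visible, and Lemma~\ref{lem:visible} gives \(H_2(M)=0\).
By duality \(M\) is a homotopy sphere, and it is homeomorphic to \(S^6\) by Smale's theorem.
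\end{proof}

\begin{Rem}\label{rem:open}
The Hirzebruch classes cannot be removed from Theorem~\ref{thm:rational} by this method.
If \(\alpha\) is swept out by \(T\), then \(\langle L(M),\alpha\rangle\) is the signature of \(T\), which vanishes because \(T\) fibers over the circle.
In the quaternionic projective plane, \(L_1\) spans the middle rational cohomology, so no nonzero class is swept out.
We do not know whether this \(8\)-manifold has the Rokhlin property.
We also do not know whether a rational homology sphere of even dimension at least eight can have the property without being a sphere.
\end{Rem}

\end{document}
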